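\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theor]{Example}
\newtheorem{rem}[theor]{Remark}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\RR{{\mathbb R}}
\def\sp{{\rm sp}}
\def\hatk{{\widehat k}}
\def\hatK{{\widehat K}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}
\title{Geometric multiplicativity via reduction of ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temkin and Zutler determined when a non-archimedean norm stays multiplicative, spectral or spectrally multiplicative under all extensions of the ground field. We give a short proof of their three criteria. It rests on one lemma of linear algebra, which says that the graded reduction of a tensor product is controlled by the graded reductions of ultrapowers of the factors. This reduces the criteria to textbook facts on tensor products over a field. No ramification theory, analytic geometry or quantifier elimination is used, and the algebras need not be weakly cartesian.
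\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $k$ be a field with a non-archimedean real valuation, which may be trivial and need not be complete. A seminormed $k$-algebra $\cA$ with $|1|=1$ is called
\begin{itemize}
\item[(i)] {\em multiplicative} if $|ab|=|a||b|$ for all $a,b$;
\item[(ii)] {\em spectral} if $|a^m|=|a|^m$ for all $a$ and all $m\ge1$;
\item[(iii)] {\em spectrally multiplicative} if the spectral seminorm $|a|_\sp=\lim_m|a^m|^{1/m}$ is multiplicative.
\end{itemize}
Thus (i) is the conjunction of (ii) and (iii). One says that $\cA$ has one of these properties {\em geometrically} if $\cA_l=\cA\otimes_kl$ has it for every real valued extension $l/k$.

Geometric multiplicativity goes back to Berkovich \cite[\S5.2]{Ber}. Using reductions of affinoid algebras, Poineau showed that it follows from multiplicativity when $k$ is algebraically closed \cite[Corollaire~3.14]{Poi}. Ben Yaacov \cite{BY} found a shorter proof, based on quantifier elimination for algebraically closed valued fields, with a separate argument for trivially valued $k$.

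Arbitrary ground fields were treated by Temkin and Zutler \cite{TZ}. For spectral multiplicativity they adjoin one transcendental element at a time, and this step relies on the stability theorem and on the structure of one-dimensional fields of type~4. For spectrality they use almost orthogonal bases in positive residual characteristic, and the absence of defect in residual characteristic zero. Our aim is to replace all these tools by one elementary lemma.

\subsection{Main results}
We prove the main theorems of \cite[\S\S4.3, 5.3, 5.4]{TZ}. First, let $\cA$ be spectrally multiplicative and let $K$ be the fraction field of $\cA/\ker|\ |_\sp$. Then $\cA$ is geometrically spectrally multiplicative exactly when $\hatk$ is separably closed in $\hatK$, and henselizations may be used in place of completions (Theorem~\ref{smth}). Second, geometric spectrality can be tested on a single $p$-versal extension of $k$ (Theorem~\ref{spth}). Together these give the criterion of geometric multiplicativity (Theorem~\ref{multth}). The last two results are stated in \cite{TZ} for weakly cartesian normed algebras, while the proof below applies to all seminormed ones.

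\subsection{The method}
Multiplicativity and spectrality can be read off from the graded reduction $\gr(\cA)$. Unfortunately, $\gr$ does not commute with tensor products, because the infimum that defines the tensor seminorm need not be attained. However, a minimizing sequence of presentations of a tensor can be chosen to have constant length, and such a sequence is a single optimal presentation over ultrapowers. Writing $\Gr(\cA)$ for the graded reduction of an ultrapower of $\cA$, we obtain in Lemma~\ref{keylem} the inclusions
$$\gr(\cA\otimes_k\cB)\ \subseteq\ \Gr(\cA)\otimes_{\Gr(k)}\Gr(\cB)\ \subseteq\ \Gr(\cA\otimes_k\cB).$$
They hold with no assumptions on $k$, $\cA$ or $\cB$. Hence $\cA\otimes_k\cB$ is multiplicative or spectral precisely when the middle ring is a domain or is non-zero and reduced, and these are questions of ordinary algebra.

Several ingredients come from earlier work. Ultrapowers were brought into this problem by Ben Yaacov, and the shortening argument of Lemma~\ref{shortlem} is his \cite[Lemma~7]{BY}. He uses quantifier elimination to embed one factor into an ultrapower of $k$; we need no such embedding. That ultrapowers turn infima into minima is familiar from the spherical completeness of ultraproducts, see \cite{Dia}. Graded reduction is taken from \cite{Tem}. It is applied to our problem in \cite{Poi} and, for finite defectless base changes, in \cite[\S\S2.4--2.5]{TZ}, which is the model for our key lemma. The formal reductions of \S\ref{redsec} are variants of those in \cite[\S2.2]{TZ}. The criteria themselves, and the view of $p$-versal extensions as substitutes for $k^{1/p}$, are due to Temkin and Zutler.

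\subsection{Conventions}
Rings are commutative and unital. Seminorms are ultrametric. On a $k$-vector space they satisfy $|cv|=|c||v|$ for $c\in k$, and on an algebra also $|ab|\le|a||b|$ and $|1|\le1$. The spectral seminorm is again such a seminorm, it is power-multiplicative, and $|\ |_\sp\le|\ |$, see \cite[\S1.3.2]{BGR}. We give $\cA^\sp=\cA/\ker|\ |_\sp$ the norm induced by $|\ |_\sp$. The henselization $k^h$ is identified with the separable algebraic closure of $k$ in its completion $\hatk$, see \cite[II, \S6]{Neu}.

The proofs use the following textbook facts.
\begin{itemize}
\item[(F1)] A tensor product of two domains over an algebraically closed field is a domain \cite[V, \S17]{Bou}.
\item[(F2)] (MacLane's criterion.) Let $F$ be a field of exponential characteristic $p\ge1$ and let $R,S$ be $F$-algebras. If $R\otimes_FF^{1/p}$ and $S$ are reduced, then $R\otimes_FS$ is reduced \cite[V, \S15]{Bou}.
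\item[(F3)] The valuation of a complete field extends uniquely to any algebraic extension, and all norms on a finite-dimensional space over such a field are equivalent \cite[II, \S4]{Neu}.
\end{itemize}

\section{Reduction of ultrapowers}

\subsection{Short presentations}
Let $V,W$ be seminormed $k$-vector spaces. The {\em cost} of a presentation $z=\sum_{i=1}^dv_i\otimes w_i$ of $z\in V\otimes_kW$ is $\max_i|v_i||w_i|$, and its {\em length} is $d$. The tensor seminorm $|z|$ is the infimum of the costs of all presentations. Tensor products of seminormed spaces always carry this seminorm.

\begin{lem}\label{shortlem}
(i) For each $z\in V\otimes_kW$ there is $d$ such that $|z|$ is the infimum of the costs of presentations of length $d$.

(ii) For subspaces $V'\subseteq V$ and $W'\subseteq W$, the embedding $V'\otimes_kW'\subseteq V\otimes_kW$ is an isometry.

(iii) One has $|v\otimes w|=|v||w|$, and
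$$\Big|\sum_{i=1}^dv_i\otimes w_i\Big|\ \ge\ |w_1|\inf_{c_2,\dots,c_d\in k}|v_1+c_2v_2+\dots+c_dv_d|.$$
\end{lem}
\begin{proof}
Suppose that $z=\sum v_i\otimes w_i$ and that $\sum c_iw_i=0$ is a non-trivial relation. Among the indices with $c_j\neq0$ choose one with $|c_jw_j|$ maximal, and rescale the relation so that $c_j=-1$. Then
$$z=\sum_{i\ne j}(v_i+c_iv_j)\otimes w_i,\qquad |c_iv_j||w_i|\le|v_j||w_j|,$$
so we have shortened the presentation without raising its cost. The same applies to relations among the $v_i$. Therefore $|z|$ is computed by presentations in which both families are linearly independent. In such a presentation the $v_i$ form a basis of the space
$$\{({\rm id}\otimes\lambda)(z)\ :\ \lambda\in{\rm Hom}_k(W,k)\},$$
which depends only on $z$, and similarly for the $w_i$. This proves (i) and (ii).

For $z=v\otimes w\neq0$ the only such presentations are $cv\otimes c^{-1}w$, so $|v\otimes w|=|v||w|$. To get the inequality in (iii), give $\overline V=V/\sum_{i>1}kv_i$ the quotient seminorm. The map $V\otimes_kW\to\overline V\otimes_kW$ is non-expansive and sends $\sum v_i\otimes w_i$ to $\overline v_1\otimes w_1$, which has seminorm $|\overline v_1||w_1|$.
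\end{proof}

\subsection{Ultrapowers}
Fix a non-principal ultrafilter $\cU$ on the positive integers. ``For almost all $n$'' means for all $n$ in a member of $\cU$. Let $G$ be the multiplicative group of sequences of positive reals, modulo the sequences that tend to $1$ along $\cU$. Put
$$[r_n]<[s_n]\quad\Longleftrightarrow\quad\text{there is a real $\theta<1$ with $r_n<\theta s_n$ for almost all $n$.}$$
Since $r_n/s_n$ always has a limit in $[0,\infty]$ along $\cU$, this makes $G$ a totally ordered group containing $\RR_{>0}$. A sequence of non-negative reals has a class in $G$ if almost all its terms are positive. Otherwise we give it the class $0$, which is smaller than every element of $G$. Taking classes respects products, maxima and non-strict inequalities.

For a seminormed $k$-algebra $\cA$, let $\cA^\cU$ be the ring of all sequences $a=(a_n)$ in $\cA$, where sequences that agree for almost all $n$ are identified. The rule $|a|=[\,|a_n|\,]$ extends the seminorm of $\cA$ to a seminorm on $\cA^\cU$ with values in $G\cup\{0\}$. It is multiplicative or spectral if and only if the original one is. In particular, $k^\cU$ is a valued field.

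\subsection{Graded reduction}
For a ring $R$ with a seminorm taking values in $G\cup\{0\}$, consider the graded ring
$$\gr(R)=\bigoplus_{g\in G}R_{\le g}/R_{<g}.$$
If $|a|\neq0$, we write $\tilde a$ for the class of $a$ in degree $|a|$. Every non-zero homogeneous element has this form. Set $\Gr(\cA)=\gr(\cA^\cU)$. This ring contains $\gr(\cA)$ and is functorial for non-expansive homomorphisms. Every non-zero homogeneous element of $\Gr(k)$ is invertible.

\begin{lem}\label{grlem}
The algebra $\cA$ is multiplicative (resp.\ spectral) if and only if $\gr(\cA)$ is a domain (resp.\ non-zero and reduced). The same holds with $\Gr(\cA)$ in place of $\gr(\cA)$.
\end{lem}
\begin{proof}
Let $R$ be $\cA$ or $\cA^\cU$. Then $\gr(R)\ne0$ means that $|1|=1$, while $\tilde a\tilde b\ne0$ means that $|ab|=|a||b|$, and $\tilde a^m\neq0$ means that $|a^m|=|a|^m$. It is enough to look at homogeneous elements: as $G$ is totally ordered, a relation $xy=0$ or $x^m=0$ between non-zero elements implies the same relation between their components of highest degree.
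\end{proof}

\subsection{The key lemma}
Let $\cA,\cB$ be seminormed $k$-algebras and let $\cC=\cA\otimes_k\cB$. Functoriality gives a homomorphism of graded rings
$$\mu\colon\Gr(\cA)\otimes_{\Gr(k)}\Gr(\cB)\longrightarrow\Gr(\cC).$$
It sends $\tilde a\otimes\tilde b$ to the class of the sequence $(a_n\otimes b_n)$ in degree $|a||b|$.

\begin{lem}\label{keylem}
The map $\mu$ is injective, and its image contains $\gr(\cC)$.
\end{lem}
\begin{proof}
Let $z\in\cC$ with $r=|z|>0$. By Lemma~\ref{shortlem}(i) there are presentations $z=\sum_{i=1}^da_{i,n}\otimes b_{i,n}$ of a fixed length $d$ whose costs tend to $r$. The sequences $a_i\in\cA^\cU$ and $b_i\in\cB^\cU$ satisfy $|a_i||b_i|\le r$ in $G\cup\{0\}$. Hence $\tilde z=\mu(\sum\tilde a_i\otimes\tilde b_i)$, where the sum is over the $i$ with $|a_i||b_i|=r$. This proves the second claim.

If $\mu$ is not injective, then it kills a homogeneous element $\xi\neq0$, say of degree $g$. Write $\xi=\sum_{i=1}^d\tilde a_i\otimes\tilde b_i$ with $|a_i||b_i|=g$ for all $i$ and with $d$ minimal. The equality $\mu(\xi)=0$ means that for some $\theta<1$ and almost all $n$
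$$\Big|\sum_{i=1}^da_{i,n}\otimes b_{i,n}\Big|<\theta\,|a_{1,n}||b_{1,n}|.$$
For these $n$, Lemma~\ref{shortlem}(iii) provides $c_{i,n}\in k$ with $c_{1,n}=1$ and $|\sum_ic_{i,n}a_{i,n}|<\theta|a_{1,n}|$. So the sequences $c_i\in k^\cU$ satisfy
$$\Big|\sum_ic_ia_i\Big|<|a_1|\le\max_i|c_ia_i|.$$
Let $I$ be the set of indices where the maximum is attained. Then $\sum_{i\in I}\tilde c_i\tilde a_i=0$, and for any $j\in I$ we get
$$\tilde a_j\otimes\tilde b_j=-\sum_{i\in I\setminus\{j\}}\tilde a_i\otimes\tilde c_i\tilde c_j^{-1}\tilde b_j.$$
The element $\tilde c_i\tilde c_j^{-1}\tilde b_j$ has degree $g/|a_i|=|b_i|$. Thus the $j$-th term of $\xi$ can be absorbed into the others, contrary to the minimality of $d$.
\end{proof}

\begin{cor}\label{keycor}
The algebra $\cA\otimes_k\cB$ is multiplicative (resp.\ spectral) if and only if $\Gr(\cA)\otimes_{\Gr(k)}\Gr(\cB)$ is a domain (resp.\ non-zero and reduced).
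\end{cor}
\begin{proof}
The latter ring lies between $\gr(\cC)$ and $\Gr(\cC)$, so Lemma~\ref{grlem} applies.
\end{proof}

The next example, adapted from \cite[\S3.2]{TZ}, shows what the ultrapower adds. It is not used later.

\begin{exam}
Suppose that $\gr(l)=\gr(k)$ and that $t\in l$ has distance $r>0$ from $k$. The element $z=t\otimes1-1\otimes t$ of $l\otimes_kl$ equals $(t-c)\otimes1-1\otimes(t-c)$ for any $c\in k$, so $|z|=r$ by Lemma~\ref{shortlem}(iii). The class $\tilde z$ does not come from $\gr(l)\otimes_{\gr(k)}\gr(l)=\gr(k)$, because the multiplication map $l\otimes_kl\to l$ kills it. But if $c_n\in k$ and $|t-c_n|\to r$, then $u=(t-c_n)\in l^\cU$ has value $r$, and $\tilde z=\mu(\tilde u\otimes1-1\otimes\tilde u)$.
\end{exam}

\section{Geometric spectral multiplicativity}

\subsection{Algebraically closed ground fields}
We first recover the theorem of Poineau and Ben Yaacov.

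\begin{theor}\label{acth}
If $k$ is algebraically closed and $\cA,\cB$ are multiplicative seminormed $k$-algebras, then $\cA\otimes_k\cB$ is multiplicative.
\end{theor}
\begin{proof}
The field $k^\cU$ is algebraically closed, since equations can be solved termwise. So its residue field $\kappa=\Gr(k)_1$ is algebraically closed and its value group $\Gamma$ is divisible. A divisible subgroup is a direct factor, say $G=\Gamma\times H$. Put $R=\bigoplus_{h\in H}\Gr(\cA)_h$. For $\gamma\in\Gamma$ the component $\Gr(k)_\gamma$ is a line over $\kappa$ spanned by a unit, so multiplication identifies $\Gr(\cA)_h\otimes_\kappa\Gr(k)_\gamma$ with $\Gr(\cA)_{h\gamma}$. Hence $\Gr(\cA)=R\otimes_\kappa\Gr(k)$, and
$$\Gr(\cA)\otimes_{\Gr(k)}\Gr(\cB)=R\otimes_\kappa\Gr(\cB).$$
This is a domain by Lemma~\ref{grlem} and (F1), and we conclude by Corollary~\ref{keycor}.
\end{proof}

\subsection{Passage to a complete field}\label{redsec}
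Two formal lemmas allow us to replace an algebra by its completed fraction field.

\begin{lem}\label{splem}
The spectral seminorm of $\cA\otimes_k\cB$ does not change when the seminorm of $\cA$ is replaced by its spectral seminorm.
\end{lem}
\begin{proof}
Let $|\ |'$ be the new tensor seminorm. Since $|\sum a_i\otimes b_i|_\sp\le\max_i|a_i|_\sp|b_i|$, we have $|z|_\sp\le|z|'\le|z|$ for all $z$. Apply this to $z^m$, take $m$-th roots and let $m\to\infty$.
\end{proof}

\begin{lem}\label{fieldlem}
Let $\cA$ be spectrally multiplicative and $K=\Frac(\cA^\sp)$. Let $k\subseteq k'\subseteq\hatk$ be an intermediate field and $l/k'$ a real valued extension. Then $\cA\otimes_kl$ is spectrally multiplicative if and only if $\hatK\otimes_{k'}l$ is.
\end{lem}
\begin{proof}
By Lemma~\ref{splem} we may assume that $\cA$ is multiplicative. We claim that the maps
$$\cA\otimes_kl\longrightarrow\cA^\sp\otimes_kl\longrightarrow\hatK\otimes_kl\longrightarrow\hatK\otimes_{k'}l$$
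preserve seminorms. For the middle one this is Lemma~\ref{shortlem}(ii). Along the outer ones presentations lift with the same cost, so it suffices to see that the seminorms vanish on the kernels. The first kernel is spanned by the tensors $a\otimes b$ with $|a|=0$. The last is spanned by the tensors $ca\otimes b-a\otimes cb$ with $c\in k'$. These have seminorm zero, because subtracting an element of $k$ from $c$ does not change them and can make $|c|$ arbitrarily small.

The claim gives the ``if'' part. Conversely, suppose that $|\ |_\sp$ is multiplicative on the image $D$ of $\cA\otimes_kl$ in $\hatK\otimes_{k'}l$. For $x\in D$ and $0\neq a\in\cA^\sp$ we have $|x/a|_\sp=|x|_\sp/|a|$, so $|\ |_\sp$ is multiplicative on the ring of all such fractions. This ring is the image of $K\otimes_kl$, hence is dense, and $|\ |_\sp$ is continuous.
\end{proof}

\subsection{Main theorem}
In view of Theorem~\ref{acth}, only algebraic extensions remain to be considered.

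\begin{theor}\label{smth}
Let $\cA$ be a spectrally multiplicative seminormed algebra over a real valued field $k$, and put $K=\Frac(\cA^\sp)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\cA$ is geometrically spectrally multiplicative;
\item[(ii)] $\hatk$ is separably closed in $\hatK$;
\item[(iii)] $k^h$ is separably closed in $K^h$.
\end{itemize}
In particular, (i) holds for all spectrally multiplicative $\cA$ if and only if $k^h$ is separably closed.
\end{theor}
\begin{proof}
(i)$\Rightarrow$(ii). Let $l$ be an algebraic closure of $\hatk$. By Lemma~\ref{fieldlem}, $\hatK\otimes_\hatk l$ is spectrally multiplicative. Let $\alpha\in\hatK$ be separable algebraic over $\hatk$, and let $\alpha_1,\dots,\alpha_d\in l$ be the roots of its minimal polynomial. The elements $x_i=\alpha\otimes1-1\otimes\alpha_i$ have product zero, so $|x_i|_\sp=0$ for some $i$. The group ${\rm Aut}(l/\hatk)$ acts by isometries by (F3), and it permutes the $x_i$ transitively. Hence $|x_i|_\sp=0$ for all $i$. Then $|\alpha_i-\alpha_j|=|x_j-x_i|_\sp=0$ for all $i,j$, so $d=1$.

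(ii)$\Rightarrow$(iii). An element of $K^h$ that is separable algebraic over $k^h$ lies in $\hatk$ by (ii). It is separable algebraic over $k$, so it lies in $k^h$.

(iii)$\Rightarrow$(i). An element of $\hatK$ that is separable algebraic over $k^h$ is so over $k$, and therefore lies in $K^h$. Thus $k^h$ is separably closed in $\hatK$. Let $l/k$ be a real valued extension. By Lemma~\ref{shortlem}(ii) we may replace $l$ by an algebraic closure of its completion. Then $l$ contains $k^h$, together with its separable and algebraic closures $k^s\subseteq k^a$. By Lemma~\ref{fieldlem} we must show that $\hatK\otimes_{k^h}l$ is spectrally multiplicative. We go up the tower $k^s\subseteq k^a\subseteq l$.

A monic separable irreducible polynomial over $k^h$ stays irreducible over $\hatK$, since the coefficients of its monic factors are separable algebraic over $k^h$. So $E=\hatK\otimes_{k^h}k^s$ is a field, algebraic over $\hatK$. Its tensor seminorm is a norm, the kernel being a proper ideal. By (F3), on each finite extension $\hatK(x)\subseteq E$ this norm is equivalent to the valuation $|\ |_E$ of $E$ that extends the valuation of $\hatK$. Hence $|x|_\sp=|x|_E$, and $E$ is spectrally multiplicative.

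The ring $\cC=\hatK\otimes_{k^h}k^a$ contains $E$ isometrically. As $k^a/k^s$ is purely inseparable, for any $x,y\in\cC$ there is $q\ge1$ with $x^q,y^q\in E$. Then $|xy|_\sp^q=|x^qy^q|_\sp=|x|_\sp^q|y|_\sp^q$, so $\cC$ is spectrally multiplicative.

Finally, the canonical isomorphism $\hatK\otimes_{k^h}l\cong\cC\otimes_{k^a}l$ is an isometry, since it is non-expansive in both directions. The right side is spectrally multiplicative by Lemma~\ref{splem} and Theorem~\ref{acth}, applied to $(\cC,|\ |_\sp)$ and $l$ over $k^a$.

For the last assertion, note that (iii) is automatic if $k^h$ is separably closed, and otherwise it fails for a non-trivial finite separable extension $\cA$ of $k^h$.
\end{proof}

\section{Geometric spectrality}
In this section $p$ denotes the exponential characteristic of the residue field of $k$. So $p=1$ when the residual characteristic is zero.

\subsection{$p$-versal extensions}
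We recall the definition from \cite[\S5.1]{TZ}. For $a\in k$ put $\delta_k(a)=\inf_{c\in k}|a-c^p|$, and call $a$ {\em $p$-regular} if $\delta_k(a)>|pa|$. Let $|a|_{k/p}$ be $\delta_k(a)$ for $p$-regular $a$, and $0$ for all other $a$. A real valued extension $l/k$ is {\em $p$-versal} if there is $r\in(0,1)$ with $|a|_{l/p}\le r|a|_{k/p}$ for all $p$-regular $a\in k$. For instance, every algebraically closed $l$ is $p$-versal over $k$.

Since $r$ does not depend on $a$, this condition passes to the ultrapower.

\begin{lem}\label{rootlem}
If $l/k$ is $p$-versal, then every element of $\Gr(k)$ is a $p$-th power in $\Gr(l)$.
\end{lem}
\begin{proof}
We may assume that $p>1$. Fix $\theta$ with $\max(r,|p|)<\theta<1$. For $a\in k^\times$, either $\delta_l(a)\le|pa|$, or $a$ is $p$-regular in $l$, hence in $k$, and then $\delta_l(a)\le r\delta_k(a)\le r|a|$. Therefore
\begin{equation}\label{rooteq}
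\text{for each $a\in k^\times$ there is $c\in l$ with $|a-c^p|<\theta|a|$.}
\end{equation}
Applying this termwise to a non-zero $a\in k^\cU$ gives $c\in l^\cU$ with $|a-c^p|<|a|$, that is, $\tilde a=\tilde c^{\,p}$. This settles the homogeneous elements. The ring $\Gr(l)$ contains the residue field of $k$, so it has characteristic $p$ and a sum of $p$-th powers is a $p$-th power.
\end{proof}

\subsection{Main theorem}
The criterion of geometric spectrality now becomes MacLane's criterion over the fraction field of $\Gr(k)$.

\begin{theor}\label{spth}
For a seminormed algebra $\cA$ over a real valued field $k$ the following are equivalent:
\begin{itemize}
\item[(i)] $\cA$ is geometrically spectral;
\item[(ii)] $\cA_l$ is spectral for some $p$-versal extension $l/k$;
\item[(iii)] $\cA\otimes_k\cB$ is spectral for every spectral seminormed $k$-algebra $\cB$.
\end{itemize}
\end{theor}
\begin{proof}
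The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Let $F$ be the ordinary fraction field of the domain $\Gr(k)$. It has exponential characteristic $p$. Write $Q(\cB)=\Gr(\cB)\otimes_{\Gr(k)}F$. Any graded $\Gr(k)$-algebra is torsion free, because the component of highest degree of a non-zero element of $\Gr(k)$ is a unit. So such an algebra embeds into its localization over $F$, and one of the two is non-zero and reduced if and only if the other is. Corollary~\ref{keycor} therefore reads
$$\cA\otimes_k\cB\text{ is spectral}\quad\Longleftrightarrow\quad Q(\cA)\otimes_FQ(\cB)\text{ is non-zero and reduced.}$$

Assume (ii). By Lemma~\ref{rootlem}, each element $a/b=ab^{p-1}/b^p$ of $F$ has a $p$-th root in the domain $Q(l)$, so $F^{1/p}\subseteq Q(l)$. Hence $Q(\cA)\otimes_FF^{1/p}$ is a subring of $Q(\cA)\otimes_FQ(l)$, and so it is non-zero and reduced. If $\cB$ is spectral, then $Q(\cB)$ is non-zero and reduced by Lemma~\ref{grlem}. By (F2) the same holds for $Q(\cA)\otimes_FQ(\cB)$, which proves (iii).
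\end{proof}

\begin{rem}
As in \cite[\S5.3]{TZ}, it follows that all spectral $k$-algebras are geometrically spectral if $p=1$ or $\hatk$ is perfectoid. In the first case $k/k$ is $p$-versal. In the second, it is enough to check \eqref{rooteq} for $l=k$ and some $\theta<1$, since nothing else about $l$ was used. The group $|k^\times|$ is dense, and there is $\varepsilon\in(0,1)$ such that each element of the unit ball of $k$ lies within $\varepsilon$ of a $p$-th power. Multiplying $a\in k^\times$ by a $p$-th power we can arrange that $\varepsilon^{1/2}<|a|\le1$, so $\theta=\varepsilon^{1/2}$ works.
\end{rem}

\subsection{Geometric multiplicativity}
It remains to put the two criteria together.

\begin{theor}\label{multth}
Let $\cA$ be a multiplicative seminormed algebra over a real valued field $k$ and put $K=\Frac(\cA^\sp)$, so that $K=\Frac(\cA)$ when $\cA$ is normed. Then $\cA$ is geometrically multiplicative if and only if $k^h$ is separably closed in $K^h$ and $\cA_l$ is spectral for some $p$-versal extension $l/k$. This is always the case when $k$ is algebraically closed.
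\end{theor}
\begin{proof}
A seminorm is multiplicative exactly when it is both spectral and spectrally multiplicative. So the first claim follows from Theorems~\ref{smth} and~\ref{spth}. The second is contained in Theorem~\ref{acth}.
\end{proof}

\end{document}
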